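\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brac}[1]{\left(#1\right)}
\renewcommand{\div}{\operatorname{div}}

\title[An explicit counterexample to Calder\'on-Zygmund estimates]{An explicit counterexample to Calder\'on-Zygmund estimates for elliptic PDEs with $A_r$-weights when $r>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schikorra and Ulmer showed by convex integration that a bound on $[w]_{A_r}$, $r>2$, does not imply Calder\'on-Zygmund estimates for $\div(w\nabla u)=\div(wF)$ in one and two dimensions. We replace their construction by one explicit formula, which works in every dimension. We also determine when a single example can serve the whole range of powers of the weight.
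\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about gradient estimates for the equation
\begin{equation}\label{eq:pde}
 \div(w\nabla u)=\div(wF)\qquad\text{in }\B^n,
\end{equation}
where $\B^n\subset\R^n$ is the unit ball. The degeneracy of the weight $w:\R^n\to(0,\infty)$ is measured by its Muckenhoupt characteristics
\[
 [w]_{A_r}:=\sup_{Q\subset\R^n\text{ cube}}\brac{\fint_Q w}\brac{\fint_Q w^{-\frac1{r-1}}}^{r-1}.
\]
For uniformly elliptic equations, $L^p$-estimates for $\nabla u$ with $p$ slightly above $2$ go back to Meyers \cite{M63}. Thanks to the Poincar\'e inequalities of \cite{FKS82}, they have weighted counterparts in which the exponent and the constant are controlled by $[w]_{A_2}$, see e.g.\ \cite[Theorem 1.1]{SU26}.

Schikorra and Ulmer \cite[Theorem 1.3]{SU26} proved, for $n=1,2$, that no $[w]_{A_r}$ with $r>2$ can take over the role of $[w]_{A_2}$. Our aim is a short proof of their result, which we state for all $n$.

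\begin{theorem}\label{th:main}
Let $n\geq1$. There are constants $C_r$, $r>2$, depending only on $r$ and $n$, such that the following holds.

Given $p>2$, $\Gamma>0$ and $s_0\in[1,p-1)$, one can find a piecewise constant weight $w:\R^n\to(0,1]$, a Lipschitz function $u:\overline{\B^n}\to\R$ and a bounded field $F:\B^n\to\R^n$ such that
\begin{itemize}
 \item $[w]_{A_r}\leq C_r$ for all $r>2$;
 \item \eqref{eq:pde} holds in the sense of distributions, and $u=0$ on $\partial\B^n$;
 \item for all $s\in[1,s_0]$,
 \begin{equation}\label{eq:fail}
  \int_{\frac12\B^n}w^s|\nabla u|^p>\Gamma\brac{\int_{\B^n}w^s|F|^p+\|u\|_{L^\infty}^p\int_{\B^n}w^s}.
 \end{equation}
\end{itemize}
In addition, $\|u\|_{L^\infty}$ can be taken as small as we wish.
\end{theorem}

The parameter $s_0$ needs a comment. The proof in \cite{SU26} fixes $s\in[1,p-1)$ and then builds the example, and this is covered by Theorem~\ref{th:main} with $s_0=s$. Taken literally, the statement in \cite{SU26} asks for more, namely one example for all $s\in[1,p-1)$. We settle this reading too. For $n\geq2$ it is true, as the choice $s_0=p-1$ in the next theorem shows.

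\begin{theorem}\label{th:alls}
If $n\geq2$, then Theorem~\ref{th:main} holds for every $s_0\in[1,\infty)$.
\end{theorem}

For $n=1$ the literal reading is false, so there the example has to depend on $s_0$.

\begin{proposition}\label{pr:oneD}
Let $n=1$ and $p>2$. Suppose that a measurable $w$ with $0<w\leq1$, a Lipschitz $u$ and a bounded $F$ satisfy \eqref{eq:pde}. If \eqref{eq:fail} holds for all $s\in[1,p-1)$, then $\Gamma\leq3^p$.
\end{proposition}

From \cite{SU26} we keep the basic mechanism: $|\nabla u|\approx2^k$ where $w=2^{-k}$, and $F$ is made small by subtracting a divergence-free field from $w\nabla u$. In \cite{SU26} the level sets of $w$ come from an iteration of laminates on nested Whitney decompositions. Our observation is that they can simply be placed side by side. Then $w$ is a truncation of $|x_1|$, the textbook weight that lies in $A_r$ exactly for $r>2$, and $u$ and $F$ can be written down in one line, see \eqref{eq:example}. No iteration, Whitney cubes or error sets are needed, and the dimension plays no role.

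The other ingredients are known as well. Regularizations of $|x_1|^\alpha$ and their one-dimensional odd solutions, our $U$ below, are used by Sire, Terracini and Vita \cite{STV1,STV2}, who note in \cite[Example 1.4]{STV1} that for $\alpha\geq1$ energy solutions can jump across $\{x_1=0\}$. Theorem~\ref{th:alls} uses the classical homogeneous solutions for coefficients that are constant on sectors, see Piccinini--Spagnolo \cite{PS72} and Kellogg \cite{K74}. For the use of such solutions to disprove a priori estimates compare Dong--Kim \cite{DK14}.

\subsection*{Notation} By $\fint_Q$ we mean the average over $Q$, and $e_1$ is the first coordinate vector. The constant hidden in $A\lesssim B$ depends only on $n$ and $p$ unless we say otherwise.

\subsection*{Outline} Section~\ref{s:main} contains the entire proof of Theorem~\ref{th:main}. The rest of the note concerns only the order of quantifiers: Theorem~\ref{th:alls} is proved in Section~\ref{s:alls}, and Proposition~\ref{pr:oneD} in Appendix~\ref{s:oneD}.

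\section{Proof of Theorem~\ref{th:main} in all dimensions}\label{s:main}

We begin with a pointwise criterion for the $A_r$-bound.

\begin{lemma}\label{la:Ar}
Let $w:\R^n\to(0,\infty)$ be measurable, and assume that
\begin{equation}\label{eq:criterion}
 w(y)\leq4\brac{1+\frac{|x-y|}{|x_1|}}w(x)\qquad\text{for a.e. }x,y\in\R^n.
\end{equation}
Then $[w]_{A_r}\leq C_r$ for all $r>2$, where $C_r$ depends only on $r$ and $n$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side length $\ell$, and let $\sigma:=\frac1{r-1}<1$. Averaging \eqref{eq:criterion} over $y\in Q$ gives $w(x)^{-1}\fint_Qw\leq4(1+\sqrt n\,\ell/|x_1|)$ for a.e.\ $x\in Q$. Hence
\[
 \brac{\fint_Qw}^\sigma\fint_Qw^{-\sigma}
 \leq4^\sigma\fint_Q\brac{1+\frac{\sqrt n\,\ell}{|x_1|}}^\sigma dx
 \leq4^\sigma\int_{-1/2}^{1/2}\brac{1+\frac{\sqrt n}{|t|}}^\sigma dt<\infty,
\]
because the average in the middle is largest when $Q$ is centered on $\{x_1=0\}$. Now raise this to the power $r-1$.
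\end{proof}

For $\eps\in(0,1]$ we round $|t|$ up to a power of two and truncate it at the heights $\eps$ and $1$. That is, we set $a(0):=\eps$ and
\[
 a(t):=\min\big\{1,\max\{\eps,2^{\lceil\log_2|t|\rceil}\}\big\},\qquad
 U(t):=\int_0^t\frac{d\tau}{a(\tau)},\qquad L:=1+\log\frac1\eps.
\]
Then $a$ is an even function with finitely many steps, and $U$ is odd and Lipschitz. Since $m\leq a\leq2m$ for $m(t):=\min\{1,\max\{\eps,|t|\}\}$, and $\int_0^1\frac1m=L$, we have
\begin{gather}
 a(\tau)\leq2\kappa\,a(t)\qquad\text{if }\kappa\geq1\text{ and }|\tau|\leq\kappa|t|,\label{eq:a}\\
 L/2\leq U(1)=\max_{[-1,1]}|U|\leq L.\label{eq:U}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set
\begin{equation}\label{eq:example}
 w:=a(x_1),\qquad u:=(1-|x|^2)\,U(x_1),\qquad F:=-2U(x_1)\,x-\frac{x_1^2}{w}\,e_1.
\end{equation}
The weight satisfies \eqref{eq:criterion}, by \eqref{eq:a} with $\kappa=1+|x-y|/|x_1|$. So $[w]_{A_r}\leq C_r$ for all $r>2$, whatever $\eps$ is. The function $u$ is Lipschitz on $\overline{\B^n}$, it vanishes on $\partial\B^n$, and
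\[
 \nabla u=-2U(x_1)\,x+\frac{1-|x|^2}{w}\,e_1.
\]
Therefore $w(\nabla u-F)=(1-|x|^2+x_1^2)\,e_1$. The factor in front of $e_1$ does not depend on $x_1$, so this field is divergence-free and \eqref{eq:pde} holds.

In $\B^n$ we have $|x_1|\leq w\leq1$, so \eqref{eq:U} gives $|u|\leq L$ and $|F|\leq2L+1$. In the slab $\frac12\B^n\cap\{|x_1|<\eps\}$ we have $\eps\leq w\leq2\eps$. For small $\eps$ this slab has measure $\gtrsim\eps$, and on it $|\nabla u|\geq\frac3{8\eps}-L\geq\frac1{4\eps}$. Thus, for all $s\in[1,s_0]$,
\[
 \int_{\frac12\B^n}w^s|\nabla u|^p\gtrsim\eps^{1+s_0-p},
 \qquad
 \int_{\B^n}w^s|F|^p+\|u\|_{L^\infty}^p\int_{\B^n}w^s\lesssim\brac{1+\log\frac1\eps}^p.
\]
Since $1+s_0-p<0$, we obtain \eqref{eq:fail} once $\eps$ is small enough. Finally, multiplying $u$ and $F$ by the same small positive number preserves \eqref{eq:pde} and \eqref{eq:fail} and makes $\|u\|_{L^\infty}$ small.
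\end{proof}

\section{Proof of Theorem~\ref{th:alls}}\label{s:alls}

We use the same step function $a$, now in an angular variable: let $b(\theta):=a(\sin\theta)$.

\begin{lemma}\label{la:eigen}
For each $\gamma\in(0,1)$ there are $\eps\in(0,1)$ and a $2\pi$-periodic function $v\not\equiv0$ such that $v$ and $bv'$ are Lipschitz and $(bv')'=-\gamma^2bv$.
\end{lemma}

\begin{proof}
Let $\lambda(\eps)$ be the minimum of $\int_{-\pi}^\pi b|v'|^2\big/\int_{-\pi}^\pi bv^2$ among odd $2\pi$-periodic functions $0\not\equiv v\in W^{1,2}_{\rm loc}(\R)$. It is attained, by the direct method. A minimizer satisfies $\int_{-\pi}^\pi bv'\zeta'=\lambda(\eps)\int_{-\pi}^\pi bv\zeta$ for odd periodic $\zeta$. For even $\zeta$ both sides vanish, because $b$ is even. So $(bv')'=-\lambda(\eps)bv$, and consequently $bv'$ and $v$ are Lipschitz.

It remains to solve $\lambda(\eps)=\gamma^2$. For $\eps=1$ we have $b\equiv1$, so $\lambda(1)=1$. Changing $\eps$ by a factor $\kappa$ changes $b$ pointwise by at most that factor, so $\lambda$ is continuous. Now test with $v=U(\sin\theta)$. The numerator is at most $\int_{-\pi}^\pi|\cos\theta|/a(\sin\theta)\,d\theta=4U(1)$. On $\{|\sin\theta|>\frac12\}$, which has measure $\frac{4\pi}3>4$ in a period, we have $b=1$ and $|v|\geq U(1)-\frac12\geq\frac12U(1)$. So the denominator is at least $U(1)^2$. By \eqref{eq:U}, $\lambda(\eps)\leq8/L\to0$ as $\eps\to0$, and the intermediate value theorem applies.
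\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alls}]
Take $\eps$ and $v$ from Lemma~\ref{la:eigen} for $\gamma:=1-\frac2p$. They are now fixed in terms of $p$. Write $(x_1,x_2)=\rho\,(\sin\theta,\cos\theta)$ and set $w:=b(\theta)=a(x_1/\rho)$, with $w:=1$ on $\{\rho=0\}$. From $\rho(x)\leq\rho(y)+|x-y|$ and $|y_1|\leq\rho(y)$ we get
\[
 \frac{|y_1|}{\rho(y)}\leq\frac{|y_1|+|x-y|}{\rho(x)}\leq\brac{1+\frac{2|x-y|}{|x_1|}}\frac{|x_1|}{\rho(x)}.
\]
By \eqref{eq:a} this implies \eqref{eq:criterion}, so $[w]_{A_r}\leq C_r$ for all $r>2$.

Let $\nabla^\perp:=(-\partial_2,\partial_1,0,\ldots,0)$, and let $e_\rho:=\nabla\rho$ and $e_\theta:=\rho\nabla\theta$, so that $\nabla^\perp\rho=-e_\theta$ and $\rho\nabla^\perp\theta=e_\rho$. For $h:=\rho^\gamma v(\theta)$ and $\psi:=-\gamma^{-1}\rho^\gamma(bv')(\theta)$, the equation for $v$ gives
\[
 \nabla^\perp\psi=\rho^{\gamma-1}b\,(\gamma v\,e_\rho+v'e_\theta)=w\nabla h.
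\]
Fix $\eta\in C_c^\infty(\B^n)$ with $\eta=1$ on $\frac12\B^n$. For $\delta\in(0,1)$ set
\[
 \varphi:=\eta\min\{1,\rho/\delta\},\qquad u:=\varphi h,\qquad F:=h\nabla\varphi-\frac{\psi}{w}\nabla^\perp\varphi.
\]
Then $u$ and $\varphi\psi$ are Lipschitz with compact support in $\B^n$, and $w(\nabla u-F)=\nabla^\perp(\varphi\psi)$ is divergence-free. This is \eqref{eq:pde}.

We have $|u|\lesssim1$ and $|F|\lesssim\rho^\gamma|\nabla\varphi|\lesssim1+\delta^{-2/p}\mathbf 1_{\{\rho<\delta\}}$, and $\B^n\cap\{\rho<\delta\}$ has measure $\lesssim\delta^2$. Since $w\leq1$, the right-hand side of \eqref{eq:fail} is bounded uniformly in $\delta$ and $s\geq1$. On the other hand, for $s\leq s_0$,
\[
 \int_{\frac12\B^n}w^s|\nabla u|^p\geq\eps^{s_0}\gamma^p\int_{\frac12\B^n\cap\{\rho>\delta\}}\frac{|v(\theta)|^p}{\rho^2}\,dx\longrightarrow\infty\qquad\text{as }\delta\to0.
\]
So \eqref{eq:fail} holds for all $s\in[1,s_0]$ if $\delta$ is small. As before, a constant factor makes $\|u\|_{L^\infty}$ small.
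\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:oneD}}\label{s:oneD}

All integrals are over $\B^1=(-1,1)$, and we write $\|f\|:=(\int w^{p-1}|f|^p)^{1/p}$. We first show that
\begin{equation}\label{eq:endpoint}
 \|u'\|\leq2\|F\|+\|u\|_{L^\infty}\|1\|.
\end{equation}
By \eqref{eq:pde}, $u'=F+c/w$ a.e.\ for a constant $c$, and we may assume $c\neq0$. Then $1/w$ is essentially bounded, so $R:=\int1/w$ is finite. H\"older's inequality gives $\int|f|\leq R^{1-1/p}\|f\|$ for every $f$, and thus
\[
 |c|R=\Big|u(1)-u(-1)-\int F\Big|\leq\int\big(\|u\|_{L^\infty}+|F|\big)\leq R^{1-1/p}\big(\|u\|_{L^\infty}\|1\|+\|F\|\big).
\]
Since $\|c/w\|=|c|R^{1/p}$, the triangle inequality yields \eqref{eq:endpoint}.

Now suppose that \eqref{eq:fail} holds for all $s\in[1,p-1)$, with $\Gamma>0$. Then $u\not\equiv0$, so $M:=\|F\|^p+\|u\|_{L^\infty}^p\|1\|^p$ is positive and finite. Letting $s\uparrow p-1$, dominated convergence and \eqref{eq:endpoint} give $\Gamma M\leq\|u'\|^p\leq3^pM$. Hence $\Gamma\leq3^p$. \qed

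\begin{thebibliography}{9}

\bibitem{DK14}
H.~Dong and D.~Kim.
\newblock On the impossibility of $W^2_p$ estimates for elliptic equations with piecewise constant coefficients.
\newblock {\em J. Funct. Anal.}, 267:3963--3974, 2014. arXiv:1404.5647.

\bibitem{FKS82}
E.~B. Fabes, C.~E. Kenig, and R.~P. Serapioni.
\newblock The local regularity of solutions of degenerate elliptic equations.
\newblock {\em Comm. Partial Differential Equations}, 7(1):77--116, 1982.

\bibitem{K74}
R.~B. Kellogg.
\newblock On the Poisson equation with intersecting interfaces.
\newblock {\em Applicable Anal.}, 4:101--129, 1974/75.

\bibitem{M63}
N.~G. Meyers.
\newblock An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17(3):189--206, 1963.

\bibitem{PS72}
L.~C. Piccinini and S.~Spagnolo.
\newblock On the H\"older continuity of solutions of second order elliptic equations in two variables.
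\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 26(2):391--402, 1972.

\bibitem{SU26}
A.~Schikorra and M.~Ulmer.
\newblock Failure of Calder\'on-Zygmund estimates for degenerate elliptic PDEs with $A_p$-weights when $p>2$.
\newblock arXiv:2605.15414, 2026.

\bibitem{STV1}
Y.~Sire, S.~Terracini, and S.~Vita.
\newblock Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions.
\newblock {\em Comm. Partial Differential Equations}, 46(2):310--361, 2021. arXiv:1904.02143.

\bibitem{STV2}
Y.~Sire, S.~Terracini, and S.~Vita.
\newblock Liouville type theorems and regularity of solutions to degenerate or singular problems part II: odd solutions.
\newblock {\em Math. Eng.}, 3(1):1--50, 2021. arXiv:2003.09023.

\end{thebibliography}

\end{document}
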